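\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Expec}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hess}{Hess}

\title[Reconstruction from noisy distances]{A short proof of the reconstruction theorem for Riemannian manifolds with noisy intrinsic distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fefferman, Ivanov, Lassas and Narayanan proved that a Riemannian manifold of bounded geometry can be reconstructed, up to a $(1+C\delta)$-bi-Lipschitz diffeomorphism, from noisy and partly missing distances between random points. We give a short proof of their theorem. The noise is removed in one step, by averaging over sets of sample points that pass two tests on the data. The analysis of this step needs only Chernoff bounds and the triangle inequality. Up to logarithms it uses $\delta^{-3(n+2)/2}$ points in dimension $n$, where the original proof uses $\delta^{-3n}$.
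\end{abstract}

\maketitle

\noindent{\bf Keywords:} Inverse problems, Manifold learning, Missing data.

\section{Introduction}

Let $X_1,\dots,X_N$ be random points of an unknown Riemannian manifold $M$. Their geodesic distances are measured with errors of a fixed size, and some measurements are lost, possibly all those between distant points. The main theorem of Fefferman, Ivanov, Lassas and Narayanan \cite[Theorem 1]{FILN} says that such data determine, with high probability, a smooth manifold close to $M$ in the Lipschitz sense.

Their proof reduces the theorem to a deterministic result of \cite{FIKLN}, in which distances on a fine net are known with small errors. This reduction is the content of \cite{FILN}, and we replace all of it by an elementary argument. No lemma of \cite{FILN} is used. For the last step we quote the same deterministic result as they do. We also show in Appendix A how to do without it, if the output manifold may be chosen by a selection rule instead of an explicit algorithm.

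\subsection{The main result}

Let $(M,g)$ be a compact connected Riemannian manifold without boundary, of dimension $n\ge2$ and with distance function $d_M$, such that
\begin{equation}\label{bounds}
|\Sec_M|\le\Lambda^2,\qquad \diam(M)\le D,\qquad \inj(M)\ge i_0 .
\end{equation}
Let $\mu$ be a probability measure on $M$ with $0<\rho_{min}\le d\mu/dV_g\le\rho_{max}$.

\begin{definition}\label{def:noise}
The points $X=(X_1,\dots,X_N)$ are independent with law $\mu$. The noisy distances are
\[
D_{jk}=d_M(X_j,X_k)+\eta_{jk},\qquad 1\le j,k\le N,
\]
where $\Expec\eta_{jk}=0$ and $\Expec e^{|\eta_{jk}|}\le\beta$.
\end{definition}

\begin{definition}\label{def:missing}
The data consist of indicators $Y_{jk}\in\{0,1\}$ and of the values $D_{jk}$ for which $Y_{jk}=1$. Here $\Prob(Y_{jk}=1\mid X)=\Phi(X_j,X_k)$, where $\Phi:M\times M\to[0,1]$ is measurable and
\begin{equation}\label{Phi}
c_1\Phi^1(d_M(x,y))\le\Phi(x,y)\le c_2\Phi^1(d_M(x,y)),\qquad 0<c_1<1<c_2,
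\end{equation}
for a non-increasing $\Phi^1:[0,\infty)\to[0,1]$ with $\Phi^1(0)=\phi_0>0$ and $\|\Phi^1\|_{C^1}\le H$. The array $\eta$ is independent of $(X,Y)$. Given $X$, the vectors $(\eta_{jk},\eta_{kj},Y_{jk},Y_{kj})$, $j\le k$, are independent.
\end{definition}

This includes the model of \cite{FILN}, where the conditional independence of the indicators is stated and used in Section 3.2. It also includes the model with one measurement for each unordered pair.

\begin{theorem}\label{thm:main}
There are $\delta_0,C_0>0$, depending only on $n,D,\Lambda,i_0,\rho_{min},\rho_{max},\beta,c_1,H,\phi_0$, and $C_1>0$, depending only on $n$, with the following property. Let $0<\delta<\delta_0$, $0<\theta<\frac12$ and
\begin{equation}\label{N}
N\ge C_0\,\delta^{-3(n+2)/2}\log\frac1{\delta\theta}.
\end{equation}
Then, with probability larger than $1-\theta$, one can construct from the data a compact smooth $n$-dimensional Riemannian manifold $(M^*,g^*)$ such that:
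\begin{enumerate}
\item There is a diffeomorphism $F:M^*\to M$ with
\[
\frac1L\le\frac{d_M(F(x),F(y))}{d_{M^*}(x,y)}\le L\quad\text{for all }x\ne y,\qquad L=1+C_1\delta .
\]
\item $|\Sec_{M^*}|\le C_1\Lambda^2$.
\item $\inj(M^*)\ge\min\{(C_1\Lambda)^{-1},(1-C_1\delta)\inj(M)\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem of \cite{FILN} has the same conclusions, for
\[
N=\lfloor C\delta^{-3n}(\log^2(1/\theta)+\log^8(1/\delta))\rfloor .
\]
Since $3(n+2)/2\le3n$ for $n\ge2$, this $N$ satisfies \eqref{N} when $C$ is large and $\delta<1/e$. Thus Theorem \ref{thm:main} contains their theorem. Their assumption of a known common variance is not needed, and neither is the upper bound in \eqref{Phi}.

Neither theorem makes a claim about running time. Our procedure is a finite search over subsets of the sample and takes exponential time, whereas the averages used in \cite{FILN} can be computed in polynomial time.
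\end{remark}

\subsection{Idea of the proof}

Two sets of $m$ sample points carry $m^2$ measurements, while there are at most $N^{2m}$ such pairs of sets. So, for $m$ of order $\e^{-2}\log N$, the average noise is at most $\e$ for all pairs at once. We may then choose sets by looking at the data, without splitting the sample.

We keep the sets whose observed internal distances are small on average. When data are missing, such a set might still consist of two distant groups with no measurements between them. To exclude this, we require that any two of its points have many common neighbours in the set. The triangle inequality through these neighbours then bounds the unobserved distances by the observed ones. Hence each set that we keep is concentrated around a point of $M$.

These points form a net, and the distance between two nearby ones is estimated by the mean of the measurements between the two sets. We never need to locate the points, or to decide which sample points are close to them, because the sets themselves serve as labels for the net.

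\subsection{Earlier results}

The proof in \cite{FILN} uses three nets, a lower bound for weighted $L^2$-distances between distance functions, truncated second moments, smooth cut-offs, and an interpolation argument that refines the coarsest net. None of these is needed here. We do borrow the idea, also used in \cite{FMR}, that the number of common neighbours tells whether a comparison of two points can be trusted.

The closest work is that of Huang, Jiradilok and Mossel \cite{HJM2}. The exhaustive search for sets with an extremal internal average is due to them, as is the resulting sample size. They observe that this search suffices when the mean measurement is a bi-Lipschitz function of the distance at all scales. For complete data with subgaussian noise, Theorem \ref{thm:net} below is therefore essentially theirs. When only short distances are informative, they refine the sets in a second round with fresh points. Their noise is subgaussian and all pairs are observed with the same probability, so their model does not cover Definition \ref{def:missing}. Our addition is the test \eqref{linked} with Lemma \ref{lem:centre}, which handles position-dependent missing data in a single round.

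Fefferman, Marty and Ren \cite{FMR} allow position-dependent missing data and an unknown relation between distance and mean measurement. They assume subgaussian noise and use about $h^{-2n-2}$ points for accuracy about $h$. Polynomial-time algorithms with better rates, for a constant probability of observation, are given in \cite{HJM1}.

\subsection{Notations}

We write $B_M(x,t)$ for an open ball. A family of points is an $h$-net if the balls of radius $h$ around them cover $M$. The Bishop--Gromov inequality \cite{Pe} gives $c_3=c_3(n,\Lambda,D,\rho_{min},\rho_{max})>0$ with
\begin{equation}\label{mass}
\mu(B_M(x,t))\ge c_3t^n,\qquad 0<t\le D.
\end{equation}
Put $\phi=c_1\phi_0/2\le\frac12$ and $r_0=\phi/H$. By \eqref{Phi},
\begin{equation}\label{Philower}
\Phi(x,y)\ge2\phi-Hd_M(x,y),\qquad\text{so that }\Phi(x,y)\ge\phi\text{ if }d_M(x,y)\le r_0.
\end{equation}
We abbreviate $d_{jk}=d_M(X_j,X_k)$ and $\Phi_{jk}=\Phi(X_j,X_k)$. The numbers $W_{jk}=Y_{jk}D_{jk}$ are known from the data. An \emph{$m$-set} is a set of $m$ sample indices. For $m$-sets $A,B$ and an array $Z$, let
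\[
\av{Z}{AB}=\frac1{m^2}\sum_{j\in A}\sum_{k\in B}Z_{jk}.
\]
Arrays are multiplied entrywise, so $W=Yd+Y\eta$.

\section{Reformulation in terms of distances on a net}

Theorem \ref{thm:main} will follow from the next result.

\begin{theorem}\label{thm:net}
There are $h_0,C_2>0$, depending only on $n,D,c_3,\beta,\phi,H$, with the following property. Let $0<h<h_0$, $0<\theta<\frac12$ and $N\ge C_2h^{-n-2}\log\frac1{h\theta}$. One can compute from the data a finite set $\A$ and a function $\tilde d:\A\times\A\to[0,r_0]$ such that, with probability larger than $1-\theta$, there is an $h$-net of distinct points $p_A\in M$, $A\in\A$, with
\begin{equation}\label{fit}
\bigl|\tilde d(A,B)-\min\{d_M(p_A,p_B),r_0\}\bigr|<h\qquad\text{for all }A,B\in\A.
\end{equation}
\end{theorem}

We fix the parameters
\[
s=\frac{\phi h}6,\quad \e=\frac{\phi^2s}{50},\quad v=c_3\e^n,\quad b=\max\{\beta,3\},\quad
m=\Bigl\lceil\frac{128\,b}{\e^2}\log\frac1{v\theta}\Bigr\rceil .
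\]
We take $h_0$ so small that
\begin{equation}\label{small}
\e\le\min\{\phi,D,r_0/2\},\qquad v\le1/9,\qquad 2Hs+\e\le\phi/2 .
\end{equation}
For a suitable $C_2$ we have $N\ge\lceil2m/v\rceil$. After discarding points, we assume that $N=\lceil 2m/v\rceil$.

\begin{definition}\label{def:cluster}
An $m$-set $A$ is \emph{linked} if
\begin{equation}\label{linked}
\sum_{k\in A}Y_{ik}Y_{jk}\ge\frac{\phi^2m}4\qquad\text{for all distinct }i,j\in A.
\end{equation}
It is a \emph{cluster} if it is linked and $\av{W}{AA}\le5\e$. Let $\A$ be the set of all clusters, and for $A,B\in\A$ let
\[
\tilde d(A,B)=\begin{cases}
\min\bigl\{\,|\av{W}{AB}|/\av{Y}{AB},\ r_0\bigr\}&\text{if }\av{Y}{AB}\ge\phi/2,\\
r_0&\text{otherwise.}
\end{cases}
\]
\end{definition}

\section{Probabilistic estimates}

\begin{lemma}\label{lem:blocks}
With probability larger than $1-\theta/2$, all $m$-sets $A,B$ satisfy
\begin{equation}\label{blocks}
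|\av{Y\eta}{AB}|\le\e,\qquad|\av{Y-\Phi}{AB}|\le\e .
\end{equation}
\end{lemma}

\begin{proof}
Condition on $X$, and let $Z$ be either $Y\eta$ or $Y-\Phi$. Then $\Expec Z_{jk}=0$ and $\Expec e^{|Z_{jk}|}\le b$. For $|t|\le1$ the power series gives $e^{tz}\le1+tz+t^2e^{|z|}$, so $\Expec e^{tZ_{jk}}\le e^{bt^2}$. Let $S$ be a sum of at most $m^2$ independent entries of $Z$. Markov's inequality for $e^{\pm tS}$ with $t=\e/(4b)$ yields
\[
\Prob(|S|>m^2\e/2)\le2e^{-m^2\e^2/(16b)}\le2(v\theta)^{8m}.
\]
The sum $m^2\av{Z}{AB}$ splits into two such sums, over $j\le k$ and over $j>k$. The number of $m$-sets is at most $(eN/m)^m\le(3e/v)^m\le v^{-2m}$. Hence \eqref{blocks} fails for some $A,B$ with probability at most $8v^{-4m}(v\theta)^{8m}<\theta/2$.
\end{proof}

\begin{lemma}\label{lem:cover}
If $h_0$ is small enough, then with probability larger than $1-\theta/2$ every $x\in M$ has a linked $m$-set $A$ with $X_j\in B_M(x,2\e)$ for all $j\in A$.
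\end{lemma}

\begin{proof}
We use Chernoff's bound \cite[Theorem 4.5]{MU}: if $S$ is a sum of independent $\{0,1\}$-valued variables and $\Expec S\ge a$, then $\Prob(S<a/2)\le e^{-a/8}$.

A maximal $\e$-separated subset of $M$ is an $\e$-net. The balls of radius $\e/2$ around its points are disjoint, so by \eqref{mass} it has at most $2^n/v$ points. It suffices to find, for each of these points $z$, a linked $m$-set whose sample points lie in $B_M(z,\e)$.

The expected number of sample points in this ball is at least $Nv\ge2m$. So there are at least $m$ of them, except with probability $e^{-m/4}$. Condition on such an $X$, and let $A$ consist of the first $m$ of their indices. For distinct $i,j\in A$, the variables $Y_{ik}Y_{jk}$, $k\in A\setminus\{i,j\}$, are independent. Their means are at least $\phi^2$ by \eqref{Philower}, since $2\e\le r_0$. As $m-2\ge m/2$, the inequality in \eqref{linked} fails for this pair with probability at most $e^{-\phi^2m/16}$. The total probability of failure is at most
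\[
\frac{2^n}v\bigl(e^{-m/4}+m^2e^{-\phi^2m/16}\bigr)<\frac1{2v}\,e^{-\phi^2m/32}\le\frac\theta2 .
\]
The first inequality holds because $m$ is large when $h_0$ is small. The second follows from the definition of $m$ and $\e\le\phi$.
\end{proof}

\section{Determination of the distances between clusters}

The rest of the argument is deterministic.

\begin{lemma}\label{lem:centre}
If \eqref{blocks} holds, there are distinct points $p_A\in M$, $A\in\A$, with
\begin{equation}\label{centre}
\frac1m\sum_{j\in A}d_M(p_A,X_j)<s .
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be a cluster. Then $\av{Yd}{AA}=\av{W}{AA}-\av{Y\eta}{AA}\le6\e$. For $i,j\in A$, by \eqref{linked} and the triangle inequality,
\[
\frac{\phi^2}4\,d_{ij}\le\frac1m\sum_{k\in A}Y_{ik}Y_{jk}(d_{ik}+d_{jk})
\le\frac1m\sum_{k\in A}(Y_{ik}d_{ik}+Y_{jk}d_{jk}).
\]
Averaging over $i$ and $j$ gives $\av{d}{AA}\le8\phi^{-2}\av{Yd}{AA}\le48\phi^{-2}\e<s$. So some $X_i$, $i\in A$, satisfies \eqref{centre}. The set of points satisfying \eqref{centre} is open, hence infinite, and we can choose different points for different clusters.
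\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:net}]
With probability larger than $1-\theta$ the conclusions of Lemmas \ref{lem:blocks} and \ref{lem:cover} both hold. Assume that they do, and take the points $p_A$ of Lemma \ref{lem:centre}.

Given $x\in M$, let $A$ be the linked set of Lemma \ref{lem:cover}. All distances within $A$ are less than $4\e$, so $\av{W}{AA}\le5\e$ by \eqref{blocks}, and $A$ is a cluster. Averaging the triangle inequality over $j\in A$ gives $d_M(x,p_A)<2\e+s<h$. Thus the points $p_A$ form an $h$-net.

Now let $A,B\in\A$ and $\ell=d_M(p_A,p_B)$. For $j\in A$ and $k\in B$ we have $|d_{jk}-\ell|\le d_M(p_A,X_j)+d_M(p_B,X_k)$. Hence $\av{|d-\ell|}{AB}<2s$ by \eqref{centre}, and
\[
\bigl|\av{W}{AB}-\ell\av{Y}{AB}\bigr|\le\av{|d-\ell|}{AB}+|\av{Y\eta}{AB}|<3s .
\]
If $\av{Y}{AB}\ge\phi/2$, then $\av{W}{AB}/\av{Y}{AB}$ differs from $\ell$ by less than $6s/\phi=h$. This gives \eqref{fit}, since $t\mapsto\min\{|t|,r_0\}$ is $1$-Lipschitz. If $\av{Y}{AB}<\phi/2$, then \eqref{blocks}, \eqref{Philower} and \eqref{small} give
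\[
\frac\phi2>\av{\Phi}{AB}-\e\ge2\phi-H(\ell+2s)-\e\ge\frac{3\phi}2-H\ell .
\]
So $\ell>r_0$, and the left side of \eqref{fit} is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K=\Lambda^2$ and $h=\delta^{3/2}/\Lambda$. Then
\[
r:=(h/K)^{1/3}=\delta^{1/2}/\Lambda,\qquad K^{1/3}h^{2/3}=\delta .
\]
For a suitable $C_0$ and small $\delta_0$, condition \eqref{N} lets us apply Theorem \ref{thm:net}. Decreasing $\delta_0$, we also have $r\le r_0$, $2r<i_0$ and $h<h_1(n,K)$, with $h_1$ as in Proposition \ref{prop:whitney} below. By \eqref{fit}, the net $(p_A)$ and the table $\tilde d$ satisfy the hypotheses of that proposition. It constructs $(M^*,g^*)$ from the table, and (1)--(3) hold with $C_1=\max\{C',1\}$.
\end{proof}

\appendix
\section{From a table of distances to a manifold}

The following published result is the one on which \cite{FILN} also rests. Since our net is as fine as the error in the distances, we use it in its original form, without the strengthening proved in the appendix of \cite{FILN}.

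\begin{proposition}[{\cite[Corollary 1.10]{FIKLN}}]\label{prop:whitney}
There are $C'=C'(n)>0$ and $h_1=h_1(n,K)>0$ with the following property. Let $0<h<h_1$ and $r=(h/K)^{1/3}$. Let $M$ be a compact $n$-dimensional Riemannian manifold with $|\Sec_M|\le K$ and $\inj(M)>2r$, and let $\{p_a\}$ be a finite $h$-net in $M$. Suppose that numbers $\tilde d(a,b)\ge0$ satisfy
\begin{align*}
|\tilde d(a,b)-d_M(p_a,p_b)|&\le h&&\text{if }d_M(p_a,p_b)<r,\\
\tilde d(a,b)&>r-h&&\text{if }d_M(p_a,p_b)\ge r.
\end{align*}
From these numbers one can effectively construct a compact smooth Riemannian $n$-manifold $M^*$ that admits a $(1+C'K^{1/3}h^{2/3})$-bi-Lipschitz diffeomorphism onto $M$ and satisfies
\[
|\Sec_{M^*}|\le C'K,\qquad\inj(M^*)\ge\min\{(C'K)^{-1/2},(1-C'K^{1/3}h^{2/3})\inj(M)\}.
\]
\end{proposition}

The proof of Theorem \ref{thm:main} is now complete. The rest of this appendix is optional. It shows that Proposition \ref{prop:whitney} is needed only to make the last step an explicit algorithm, because any manifold that obeys \eqref{bounds} and fits the table is close to $M$.

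The next proposition is a quantitative form of a theorem of Gromov \cite[8.19]{Gr}; compare \cite[Proposition 1.7]{FIKLN}. The proof in \cite{BMN} glues local maps by centres of mass. We use a similar implicit function argument, but define the map at once by least squares. Below, $O(t)$ denotes a quantity of norm at most $C(n)t$.

\begin{proposition}\label{prop:stable}
Let $\delta>0$ be small in terms of $n$. Let $M,M'$ be compact connected $n$-manifolds without boundary, with $|\Sec|\le\delta$ and injectivity radii larger than $20$. Let $(p_a)$ be a finite $\delta$-net in $M$, and let $p_a'\in M'$ satisfy
\[
|d_M(p_a,p_b)-d_{M'}(p_a',p_b')|\le2\delta
\]
whenever one of the two distances is less than $10$. Then there is a $(1+O(\delta))$-bi-Lipschitz diffeomorphism $G:M\to M'$.
\end{proposition}

\begin{proof}
We use standard consequences of Rauch and Hessian comparison \cite{Pe}, valid in both manifolds. Balls of radius at most $10$ are convex. On $B(p,10)$ the function $\frac12d(\cdot,p)^2$ is smooth, has gradient $-\exp_x^{-1}p$ at $x$, and has Hessian $O(1)$. The map $\exp_x$ is $(1+O(\delta))$-bi-Lipschitz on the ball of radius $10$. In particular, for $p,q\in B(x,10)$,
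\begin{equation}\label{cosine}
2\exp_x^{-1}p\cdot\exp_x^{-1}q=d(x,p)^2+d(x,q)^2-d(p,q)^2+O(\delta).
\end{equation}

Let $(p_i)$ be a maximal $\frac1{4n}$-separated subfamily of $(p_a)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,2]$ and is supported in $[0,3)$. Put
\[
w_i(x)=\chi(d_M(x,p_i)),\qquad\Delta_i(x,y)=\tfrac12d_{M'}(y,p_i')^2-\tfrac12d_M(x,p_i)^2,
\]
and $E(x,y)=\frac12\sum_iw_i(x)\Delta_i(x,y)^2$. Only the $O(1)$ indices with $d_M(x,p_i)<3$ matter near $x$, and $i,j$ will range over these.

\emph{Step 1: convexity.} For $\delta\le t\le1$, call $(x,y)$ \emph{$t$-matched} if $d_M(x,p_a)+d_{M'}(y,p_a')\le t$ for some $a$. For such a pair, $|d_M(x,p_i)-d_{M'}(y,p_i')|\le3t$, so $\Delta_i=O(t)$. Let $u_i=\exp_x^{-1}p_i$ and $u_i'=\exp_y^{-1}p_i'$. Define linear maps on $T_xM$ and $T_yM'$ by
\[
T\xi=(\sqrt{w_i}\,u_i\cdot\xi)_i,\qquad T'\zeta=(\sqrt{w_i}\,u_i'\cdot\zeta)_i .
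\]
Both are $O(1)$. By \eqref{cosine}, $u_i'\cdot u_j'=u_i\cdot u_j+O(t)$, and therefore
\begin{equation}\label{gram}
T'T'^*=TT^*+O(t).
\end{equation}
The points $p_i$ form a $(\frac1{4n}+\delta)$-net. So each vector of an orthonormal basis of $T_xM$ lies within $\frac1{2n}$ of some $u_i$ with $w_i=1$, and hence $|T\xi|\ge|\xi|/2$. Thus $TT^*$ has $n$ eigenvalues that are at least $\frac14$. By \eqref{gram}, $T'T'^*$ has $n$ eigenvalues that are at least $\frac14-O(t)$. Consequently there is $t_0=t_0(n)\in(0,1]$ such that, for $t\le t_0$, we have $T'^*T'\ge\frac15$ and
\[
\nabla_yE=-\sum_iw_i\Delta_iu_i'=O(t),\qquad\Hess_yE=T'^*T'+O(t)\ge\tfrac1{10}.
\]

\emph{Step 2: the map.} Given $x$, choose $a$ with $d_M(x,p_a)<\delta$. By Step 1, $E(x,\cdot)$ has Hessian at least $\frac1{10}$ on $B_{M'}(p_a',t_0/2)$ and gradient $O(\delta)$ at the centre. So it has exactly one critical point $G(x)$ in this ball, and $d_{M'}(G(x),p_a')=O(\delta)$. Another choice of $a$ moves $p_a'$ by at most $4\delta$, so it gives the same point. The map $G$ is smooth by the implicit function theorem, and $(x,G(x))$ is $O(\delta)$-matched.

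\emph{Step 3: the differential.} Differentiate $\sum_iw_i\Delta_iu_i'=0$ along $y=G(x)$ in a direction $\xi$, and put $\zeta=dG(\xi)$. The derivative of $\Delta_i$ is $u_i\cdot\xi-u_i'\cdot\zeta$. The terms in which $w_i$ or $u_i'$ is differentiated contain the factor $\Delta_i=O(\delta)$. Hence
\[
T'^*(T\xi-T'\zeta)=O(\delta)(|\xi|+|\zeta|).
\]
It follows that $dG=S+O(\delta)$ with $S=(T'^*T')^{-1}T'^*T$. By \eqref{gram}, $SS^*=\mathrm{Id}+O(\delta)$. As $S$ acts between spaces of equal dimension, $|dG(\xi)|=(1+O(\delta))|\xi|$.

So $G$ is a local diffeomorphism of compact connected manifolds, hence a covering. If $G(x)=G(\tilde x)$, then Step 2 and the hypothesis give $d_M(x,\tilde x)=O(\delta)$. A shortest path from $x$ to $\tilde x$ is mapped to a loop of length $O(\delta)$, which is contractible. Its lift is therefore closed, and $x=\tilde x$. Thus $G$ is a diffeomorphism, and the bound on $dG$ gives the bi-Lipschitz estimate.
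\end{proof}

To apply this, let $h$ and $r$ be as in the proof of Theorem \ref{thm:main}, and assume the conclusion of Theorem \ref{thm:net}. Consider all $n$-manifolds that satisfy \eqref{bounds} and contain points, indexed by $\A$, for which \eqref{fit} holds. This class is determined by the data, and it contains $M$. Select a member $M^*$ whose injectivity radius is at least $1-\delta$ times the supremum over the class. Then (2) and (3) of Theorem \ref{thm:main} hold by this choice.

Now divide all distances by $r$. The curvature bound becomes $\Lambda^2r^2=\delta$, and the error becomes $h/r=\delta$. For small $\delta$, both $i_0/r$ and $r_0/r$ exceed $20$. So Proposition \ref{prop:stable} applies to $M$ and $M^*$, and (1) holds with $F=G^{-1}$.

\begin{thebibliography}{9}

\bibitem{BMN} Yu.~D. Burago, S.~G. Malev, D.~I. Novikov, \emph{A direct proof of one Gromov's theorem}, arXiv:0802.0098.

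\bibitem{FIKLN} C. Fefferman, S. Ivanov, Y. Kurylev, M. Lassas, H. Narayanan, \emph{Reconstruction and interpolation of manifolds I: The geometric Whitney problem}, Found. Comput. Math. 20 (2020), 1035--1133. Numbering as in arXiv:1508.00674.

\bibitem{FILN} C. Fefferman, S. Ivanov, M. Lassas, H. Narayanan, \emph{Reconstruction of a Riemannian manifold from noisy intrinsic distances}, SIAM J. Math. Data Sci. 2 (2020), 770--808. Numbering as in arXiv:1905.07182.

\bibitem{FMR} C. Fefferman, J. Marty, K. Ren, \emph{Recovering geodesic distances from noisy observations}, arXiv:2511.13025.

\bibitem{Gr} M. Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999.

\bibitem{HJM1} H. Huang, P. Jiradilok, E. Mossel, \emph{Denoising distances beyond the volumetric barrier}, arXiv:2604.00432.

\bibitem{HJM2} H. Huang, P. Jiradilok, E. Mossel, \emph{Denoising distances in metric measure spaces}, arXiv:2606.18301.

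\bibitem{MU} M. Mitzenmacher, E. Upfal, \emph{Probability and Computing}, Cambridge University Press, 2005.

\bibitem{Pe} P. Petersen, \emph{Riemannian Geometry}, 2nd ed., Springer, 2006.

\end{thebibliography}

\end{document}
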